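# A short proof of Sun's theorem on SL(r)-bundles over irreducible nodal curves

Claude

*Autonomous unpublished manuscript*

## Introduction

When a smooth curve degenerates to a stable curve $X$, its moduli space of semistable bundles of rank $r$ and degree $d$ degenerates to the moduli space $\mathcal U_X(r,d)$ of semistable torsion-free sheaves on $X$ ([Si]). For bundles of fixed determinant the limit is harder to identify, because exterior powers of a flat family need not be flat. Nagaraj and Seshadri conjectured an answer for irreducible curves with one node ([NS], p. 136). X. Sun proved it up to embedded components ([Su], Theorem 1). We give a short proof of Sun's theorem.

We work over $\mathbb C$. Let $X$ be an irreducible stable curve and $L$ a torsion-free sheaf of rank one and degree $d$ on $X$. Let $S=\operatorname{Spec}A$, where $A$ is a discrete valuation ring with residue field $\mathbb C$. A *smoothing* of $(X,L)$ is a proper flat family $\mathcal C\to S$ with closed fibre $X$ and smooth generic fibre $\mathcal C_\eta$, together with an $S$-flat coherent sheaf $\mathcal L$ restricting to $L$. In the relative moduli space $\mathcal U(r,d)_S$, let $Z$ be the reduced closure of the locus of bundles on $\mathcal C_\eta$ with determinant $\mathcal L_\eta$. The problem is to describe the closed fibre $Z_0$.

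At a node $x$, a torsion-free sheaf $F$ of rank $r$ has the form $\mathcal O_x^{r-t}\oplus\mathfrak m_x^{\oplus t}$. The integer $t=t_x(F)$ is its *type*. Put $\det F=(\wedge^rF)/\text{torsion}$. If $F$ has degree $d$, we say that it *has determinant $L$* when there is a morphism $\varphi:\det F\to L$ which is an isomorphism away from the nodes and satisfies, at each node $x$,
$$\operatorname{length}\,(\operatorname{coker}\varphi)_x=\max\{t_x(F)-1,\,0\}.\tag{$*$}$$
Define two subsets of $\mathcal U_X(r,d)$:
$$\mathcal U_X(r,L)=\{[F]: F\text{ is semistable and has determinant }L\},$$
$$\mathcal U_X(r,L)^0=\{[F]: F\text{ is polystable and }\det F\cong L\}.$$

**Theorem 1.**

1. *$\mathcal U_X(r,L)$ is irreducible and is the closure of $\mathcal U_X(r,L)^0$. A point of $\mathcal U_X(r,L)$ lies in $\mathcal U_X(r,L)^0$ exactly when its polystable representative has type $1$ at the nodes where $L$ is not locally free, and is locally free elsewhere.*
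2. *For every smoothing, $\mathcal U_X(r,L)^0$ with its reduced structure is a dense open subscheme of $Z_0$. In particular $(Z_0)_{\rm red}=\mathcal U_X(r,L)$.*

Condition $(*)$ does not appear in [Su]. With one node it is automatic (Lemma 1.2), so Theorem 1 is Sun's statement. With several nodes the proof in [Su] uses it tacitly, and the statement is false without it (Remark 2.4). The first assertion of (2) does not involve $(*)$. Its reducedness claim is made in [Su] only for invertible $L$.

The condition $\det F\cong L$ can vary within an s-equivalence class, so we impose it on the polystable representative. Allowing any representative gives a larger subset, which is then also dense. As in [Su], possible embedded components of $Z_0$ are not determined. The separate construction of a Gieseker model in rank at most four ([Su], Theorem 2) is not treated here.

Sun proves density using the moduli space of generalized parabolic bundles, the irreducibility of the fibres of its determinant map, an induction on the nodes, and a separate argument for non-invertible $L$. He controls limits by resolving a family of sheaves on a semistable model. Bhosle [Bh2] gave a second proof of density by constructing a moduli space of generalized parabolic bundles with fixed determinant. She does not treat specialization. Schmitt ([Sch1], [Sch2]) studied modular interpretations of the locus.

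Our proof uses no parabolic moduli space, no semistable model and no induction. Density follows from one formula, (1.3), which handles all nodes and all $L$ at once. Limits are controlled by Hartogs extension. One affine space of extensions then gives irreducibility, reducedness and lifting to the generic fibre.

Several of the ideas are borrowed. Regluing at a node goes back to [Bh1], and the normal form for $F_x$ in (1.2) occurs in [Bh2]. Balancing the exponents on the two branches is the idea of [Su], Lemma 1.6. Writing a bundle as an extension of its determinant by a trivial bundle is a classical device of Serre and Atiyah ([At]). No result of [Su] or [Bh2] is used.

Section 1 constructs the deformation on the fixed curve $X$. Section 2 treats smoothings and proves Theorem 1.

## §1 Regluing a torsion-free sheaf at the nodes

Fix a node $x$ with local ring $(O,\mathfrak m)$. The normalization $\widetilde O$ is a principal ideal domain with two maximal ideals $(u)$ and $(v)$, corresponding to the points $p$ and $q$ over $x$. We have $\mathfrak m=uv\widetilde O$. Put
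$$I_\lambda=\{f\in\widetilde O: f(p)=\lambda f(q)\}\quad(\lambda\in\mathbb C),\qquad I_\infty=(v).$$
Thus $I_1=O$ and $I_0=(u)$, and $I_\lambda/\mathfrak m$ is the line with coordinate $\lambda\in\mathbb P^1$ in $\widetilde O/\mathfrak m=\mathbb C^2$. For $\lambda\in\mathbb C^*$ we have $I_\lambda=gO$, where $g$ is any unit of $\widetilde O$ with $g(p)/g(q)=\lambda$. Hence
$$I_\lambda I_\mu=I_{\lambda\mu}\qquad(\lambda\in\mathbb C^*,\ \mu\in\mathbb C).\tag{1.1}$$

Every finitely generated torsion-free $O$-module is a direct sum of copies of $O$ and of $\mathfrak m\cong\widetilde O$ ([Se], Huitième partie). In particular, every nonzero fractional ideal of $O$ has the form $I_\lambda u^iv^j$ with $\lambda\in\mathbb C$ and $i,j\in\mathbb Z$. It also follows that bases of the following kind exist.

**Definition 1.1.** A basis $e_1,\dots,e_r$ of the generic stalk of $F$ is *adapted at $x$* if
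$$F_x=\widetilde Oe_1\oplus\dots\oplus\widetilde Oe_t\oplus Oe_{t+1}\oplus\dots\oplus Oe_r,\qquad t=t_x(F).$$

We write $e=e_1\wedge\dots\wedge e_r$. Then $(\det F)_x$ is $Oe$ if $t=0$ and $\widetilde Oe$ if $t\geq1$. So it contains $Oe$ with colength $\min\{t,1\}$.

**Lemma 1.2.** *Let $F$ be torsion-free of rank $r$ and degree $d$. If $X$ has one node, every $\varphi:\det F\to L$ which is an isomorphism away from the node satisfies $(*)$. For any number of nodes, the following are equivalent:*

- *(a) $\det F\cong L$;*
- *(b) $F$ has determinant $L$, and $t_x(F)=t_x(L)$ at every node;*
- *(c) $F$ has determinant $L$, and $t_x(F)\le1$ at every node.*

*Proof.* Replacing the stalk of $F$ at each node by $\bigoplus Oe_i$ gives a vector bundle of degree $d-\sum t_x(F)$. Its determinant has colength $\sum\min\{t_x(F),1\}$ in $\det F$. Therefore
$$\deg L-\deg\det F=\sum_x\max\{t_x(F)-1,0\}.$$
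This proves the first assertion.

Under (a), the formula shows that all types are at most $1$. So the isomorphism satisfies $(*)$, and $t_x(L)=t_x(\det F)=t_x(F)$, which gives (b). Clearly (b) implies (c). Under (c), condition $(*)$ says that the injection $\varphi$ is surjective. ∎

We denote fibres of families by superscripts.

**Lemma 1.3.** *If $F$ has determinant $L$, there is a flat family $(F^z)_{z\in\mathbb A^1}$ of torsion-free sheaves on $X$ with $F^0=F$ and $\det F^z\cong L$ for $z\ne0$. If $F$ is semistable (resp. polystable), so is $F^z$ for $z$ near $0$.*

*Proof.* Use $\varphi$ to regard $\det F$ as a subsheaf of $L$. Choose an adapted basis at each node. If $F$ is polystable, assemble it from adapted bases of the stable summands.

At a node of type $0$, condition $(*)$ gives $(\det F)_x=L_x$, and we leave $F_x$ unchanged. At a node of type $t\ge1$, write $L_x=I_\lambda u^{-a}v^{-b}e$ with $\lambda\in\mathbb C$. The inclusion $\widetilde Oe\subset L_x$ means $u^av^b\widetilde O\subset I_\lambda$. Hence $a\ge1$ and $b\ge0$, and $b\ge1$ unless $\lambda=0$. This inclusion has colength $a+b-1$, so $(*)$ says that $a+b=t$.

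Divide $e_1,\dots,e_a$ by $u$, and divide $e_{a+1},\dots,e_t$ by $v$. In the new basis, with the new $e$,
$$F_x=I_0^{\oplus a}\oplus I_\infty^{\oplus b}\oplus I_1^{\oplus(r-t)},\qquad L_x=I_\lambda e.\tag{1.2}$$
Put $c=\max\{b,1\}$ and define morphisms $\lambda_i:\mathbb A^1\to\mathbb P^1$ by
$$(\lambda_1,\dots,\lambda_r)(z)=(\underbrace{\lambda z^c,z^c,\dots,z^c}_{a},\ \underbrace{z^{-a},\dots,z^{-a}}_{b},\ 1,\dots,1).\tag{1.3}$$
Let $F^z$ be obtained from $F$ by replacing each such stalk with $\bigoplus I_{\lambda_i(z)}e_i$. Then $F^0=F$. For $z\neq0$ we have $\prod\lambda_i(z)=\lambda z^{a(c-b)}=\lambda$, so (1.1) gives $(\det F^z)_x=I_\lambda e=L_x$. Thus $\det F^z=L$.

To see flatness, let $E\supset F$ be obtained by using the stalks $\bigoplus\widetilde Oe_i$ instead. The $\lambda_i$ define a subbundle of the trivial bundle on $\mathbb A^1$ with fibre $E_x/\mathfrak mE_x$. Take the inverse image of these subbundles in the pullback of $E$ to $X\times\mathbb A^1$. This subsheaf has $\mathbb A^1$-flat quotient, so it is flat and its fibres are the $F^z$.

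Semistability and stability are open conditions ([HL], Proposition 2.3.1). In the polystable case our family is a direct sum of deformations of the stable summands. This gives the last assertion. ∎

## §2 Specialization of bundles with fixed determinant

**Lemma 2.1.** *Let $(\mathcal C,\mathcal L)$ be a smoothing over $A=\mathbb C[[s]]$. Let $\mathcal F$ be an $S$-flat sheaf on $\mathcal C$ with torsion-free fibres of rank $r$ and $\det\mathcal F_\eta\cong\mathcal L_\eta$. Then $F=\mathcal F|_X$ has determinant $L$.*

*Proof.* Remove the nodes of $X$ from $\mathcal C$. On the remaining regular scheme, $\wedge^r\mathcal F$ and $\mathcal L$ are line bundles and $s=0$ is a prime divisor. After multiplication by a power of $s$, the given isomorphism therefore extends to an isomorphism of these line bundles.

At a node, $\mathcal L$ has depth $2$, since $s$ is a nonzerodivisor on $\mathcal L$ and $L$ has depth $1$. So sections of $\mathcal L$ extend uniquely across the nodes, and the isomorphism extends to a morphism $\Phi:\wedge^r\mathcal F\to\mathcal L$. It induces $\varphi:\det F\to L$, which is an isomorphism away from the nodes.

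It remains to check $(*)$, which is needed only if there are several nodes. Let $B\cong\mathbb C[[u,v,s]]/(uv-s^n)$ be the completed local ring of $\mathcal C$ at a node $x$. Lifting an adapted basis gives maps
$$\psi:B^r\to\mathcal F_x\otimes B,\qquad \Phi\circ\wedge^r\psi:B\to\mathcal L_x\otimes B.$$
Modulo $s$ both are injective, with cokernels $F_x/\bigoplus Oe_i$ and $L_x/O\varphi(e)$ of finite length. Hence their cokernels have no $s$-torsion and, by completeness, are finite over $A$. They are thus free $A$-modules whose ranks are these two lengths.

Over the Dedekind domain $B[1/s]$, the map $\Phi$ is an isomorphism. By elementary divisors, $\psi$ and $\wedge^r\psi$ have cokernels of equal length at each maximal ideal of $B[1/s]$. So the two ranks agree, and $L_x/O\varphi(e)$ has length $t_x(F)$. Subtracting $\min\{t_x(F),1\}$ gives $(*)$. ∎

Now fix any smoothing. Twisting by a power of $\omega=\omega_{\mathcal C/S}$, we may assume that $d>0$ and that all semistable sheaves of rank $r$ and degree $d$ on the fibres are globally generated. We use two standard existence theorems, the first after a further twist if necessary.

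- ([Si], Theorem 1.21; [HL], §4.3.) There is an open subscheme $R$ of a relative Quot scheme, with universal quotient $\mathcal O^m\to\mathcal F$, which parametrizes semistable sheaves with a basis of their sections. Its classifying map $\rho:R\to\mathcal U(r,d)_S$ is a good quotient by $G=\mathrm{SL}(m)$, and $\mathcal U(r,d)_S$ is projective over $S$. The closed orbit in a fibre of $\rho$ is that of the polystable sheaf.
- ([AK], §8.) The étale sheaf associated to flat families of torsion-free sheaves of rank one and degree $d$ on $\mathcal C/S$ is represented by a projective $S$-scheme $\overline J$.

Let $W\subset R$ be the reduced closure of $\rho^{-1}(Z_\eta)$. It is closed and invariant, so $\rho(W)=Z$. Taking invariants is exact in characteristic zero. Hence $(\rho_*\mathcal O_W)^G$ is a reduced quotient of the structure sheaf of $\mathcal U(r,d)_S$ with support $Z$, and so it equals $\mathcal O_Z$. By exactness again,
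$$\mathcal O_{Z_0}=(\rho_*\mathcal O_{W_0})^G.\tag{2.1}$$

**Lemma 2.2.** *There are an open subscheme $V$ of an affine space over $S$ and an $S$-morphism $h:V\to Z$ with the following properties.*

1. *If $F$ is semistable of rank $r$ and degree $d$ on $X$ and $\det F\cong L$, then $[F]\in h(V_0)$.*
2. *If $w\in W_0$ is a closed point with $\det\mathcal F^w\cong L$, then $\rho:W\to Z$ factors through $h$ on an étale neighbourhood of $w$.*

*Proof.* Since $d>0$, we have $H^1(L\otimes\omega_X)=\operatorname{Hom}(L,\mathcal O_X)^\vee=0$. So $H=H^0(\mathcal L\otimes\omega)$ is a free $A$-module whose formation commutes with base change. Relative duality gives
$$\operatorname{Ext}^1(\mathcal L_T,\mathcal O^{r-1})=(H^\vee)^{r-1}\otimes_A\mathcal O(T),$$
functorially in the affine $S$-scheme $T$. Thus an affine space over $S$ carries a universal extension
$$0\to\mathcal O^{r-1}\to\mathcal E\to\mathcal L\to0.$$
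Let $V$ be the open set where $\mathcal E$ is semistable, and let $h$ be the classifying map. It sends $V_\eta$ into $Z_\eta$. Since $V$ is reduced and $V_\eta$ is dense, $h$ factors through $Z$.

(1) At a smooth point of $X$, the $(r-1)$-tuples of sections of $F$ with dependent values have codimension $2$. So a general tuple is independent at all smooth points. At a node, $F_x$ has a direct summand $O^{r-1}$ by Lemma 1.2, and a general tuple projects to a basis of it. Hence a general map $\mathcal O^{r-1}\to F$ is locally a split injection. Wedging with the sections identifies its cokernel with $\det F\cong L$, so $F$ is a fibre of $\mathcal E$.

(2) Choose such sections of $\mathcal F^w$. They come from $\mathcal O^m$, so they extend to sections of $\mathcal F$. Over a neighbourhood $T$ of $w$ in $W$, they give an exact sequence
$$0\to\mathcal O^{r-1}\to\mathcal F\to\mathcal M\to0$$
in which $\mathcal M$ is $T$-flat with torsion-free fibres of rank one. Here we use the local flatness criterion and the openness of torsion-freeness.

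Over each point of $T_\eta$, the fibre of $\mathcal M$ is the determinant of the fibre of $\mathcal F$, hence is $\mathcal L_\eta$. Now $T$ is reduced, $T_\eta$ is dense and $\overline J$ is separated. So $\mathcal M$ and $\mathcal L_T$ define the same morphism $T\to\overline J$, and they are isomorphic over an affine étale neighbourhood of $w$. Over that neighbourhood $\mathcal F$ is a pullback of $\mathcal E$. ∎

**Theorem 2.3.** *For every smoothing, we have equalities of sets*
$$Z_0=\mathcal U_X(r,L)=\overline{\mathcal U_X(r,L)^0}.$$
*This set is irreducible, and the polystable representative of each of its points has determinant $L$. The subset $\mathcal U_X(r,L)^0$ is open in $Z_0$, and $Z_0$ is reduced along it.*

*Proof.* Let $w\in W_0$ be a closed point. Since $W_\eta$ is dense in $W$, there is a morphism $\operatorname{Spec}\mathbb C[[s]]\to W$ sending the closed point to $w$ and the generic point into $W_\eta$. By Lemma 2.1, $\mathcal F^w$ has determinant $L$. Since $W_0$ contains the closed orbit over each point of $Z_0$, the polystable representatives of these points have determinant $L$. Together with Lemma 1.3, this gives
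$$Z_0\subset\mathcal U_X(r,L),\qquad Z_0\subset\overline{\mathcal U_X(r,L)^0}.$$
Conversely, Lemmas 1.2, 1.3 and 2.2(1) give
$$\mathcal U_X(r,L)^0\subset\mathcal U_X(r,L)\subset\overline{h(V_0)}\subset Z_0.$$
This proves the equalities. The set $Z_0$ is nonempty because $Z$ is proper over $S$ and $Z_\eta$ is nonempty. It is irreducible because it equals $\overline{h(V_0)}$ and $V_0$ is open in an affine space.

The fibre of $\mathcal F^w$ at a node $x$ has dimension $r+t_x(\mathcal F^w)$. So the set $D\subset W_0$ where some type is at least $2$ is closed and invariant. Its image $\rho(D)$ is closed, and consists of the points whose closed orbit lies in $D$. By Lemma 1.2, $\mathcal U_X(r,L)^0=Z_0\smallsetminus\rho(D)$. This set is therefore open, and $\det\mathcal F^w\cong L$ for every closed point $w\in W_0$ above it.

Finally, let $f$ be a nilpotent section of $\mathcal O_{Z_0}$ over an open subset of $\mathcal U_X(r,L)^0$. Its pullback to the reduced scheme $V_0$ is zero. By Lemma 2.2(2), its pullback to $W_0$ is zero. By (2.1), $f=0$. ∎

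*Proof of Theorem 1.* Theorem 2.3 gives (2). With Lemma 1.2 it also gives (1), once we know that $(X,L)$ has a smoothing.

Write $L\cong\mathcal I_Y\otimes\mathcal O_X(\Delta)$, where $Y$ is the set of nodes at which $L$ is not free and $\Delta$ is a divisor supported at smooth points. The deformation theory of nodal curves ([DM], §1) gives a deformation of $X$ over $\mathbb C[[s]]$ with equation $uv=s^2$ at every node. Every point of $X$ lies on a section of this family; at a node, take $u=v=s$. Replacing the points of $Y$ and $\Delta$ by such sections defines $\mathcal L$. ∎

**Remark 2.4.** Condition $(*)$ cannot be dropped when there are several nodes. Let $X$ have exactly two nodes $x$ and $y$. Let $\pi:\widetilde X\to X$ be the normalization, with $\pi^{-1}(x)=\{x',x''\}$ and $\pi^{-1}(y)=\{y',y''\}$, and let $P$ be a smooth point. The sheaf
$$F=\mathcal I_x\mathcal I_y(P)\oplus\mathcal I_y\oplus\mathcal I_y$$
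is polystable of rank $3$ and degree $-3$. Choose a line bundle $L$ with $\pi^*L\cong\mathcal O(P-2y'-2y'')$, so that $\deg L=-3$. Then
$$\det F\cong\pi_*\mathcal O(P-x'-x''-3y'-3y'')\cong\mathcal I_x\mathcal I_yL\subset L.$$
So $[F]$ belongs to the locus defined in [Su], and also to the variant in [Bh2], §3.2.

However, $t_x(F)=1$. A map satisfying $(*)$ would be an isomorphism at $x$ between the non-free module $(\det F)_x$ and the free module $L_x$, which is impossible. By Theorem 2.3, $[F]$ lies neither in the closure of $\mathcal U_X(3,L)^0$ nor in any specialization $Z_0$.

In the proof of [Su], Lemma 1.7, condition $(*)$ enters when the quotient $Q$ is taken to have dimension $r$.

## References

[AK] A. Altman and S. Kleiman, *Compactifying the Picard scheme*, Adv. Math. **35** (1980), 50–112.

[At] M. F. Atiyah, *Vector bundles over an elliptic curve*, Proc. London Math. Soc. (3) **7** (1957), 414–452.

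[Bh1] U. N. Bhosle, *Generalised parabolic bundles and applications to torsionfree sheaves on nodal curves*, Ark. Mat. **30** (1992), 187–215.

[Bh2] U. N. Bhosle, *Vector bundles with a fixed determinant on an irreducible nodal curve*, Proc. Indian Acad. Sci. (Math. Sci.) **115** (2005), 445–451.

[DM] P. Deligne and D. Mumford, *The irreducibility of the space of curves of given genus*, Publ. Math. IHÉS **36** (1969), 75–109.

[HL] D. Huybrechts and M. Lehn, *The geometry of moduli spaces of sheaves*, 2nd ed., Cambridge University Press, 2010.

[NS] D. S. Nagaraj and C. S. Seshadri, *Degenerations of the moduli spaces of vector bundles on curves I*, Proc. Indian Acad. Sci. (Math. Sci.) **107** (1997), 101–137.

[Sch1] A. Schmitt, *Singular principal G-bundles on nodal curves*, J. Eur. Math. Soc. **7** (2005), 215–251.

[Sch2] A. Schmitt, *On the modular interpretation of the Nagaraj–Seshadri locus*, J. Reine Angew. Math. **670** (2012), 145–172.

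[Se] C. S. Seshadri, *Fibrés vectoriels sur les courbes algébriques*, Astérisque **96** (1982).

[Si] C. Simpson, *Moduli of representations of the fundamental group of a smooth projective variety I*, Publ. Math. IHÉS **79** (1994), 47–129.

[Su] X. Sun, *Moduli spaces of SL(r)-bundles on singular irreducible curves*, Asian J. Math. **7** (2003), 609–625. Statements and numbering refer to arXiv:math/0303198.
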